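\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\allowdisplaybreaks

\begin{document}
\title[Approximation measures for logarithms]{A short proof of Marcovecchio's\\ approximation measures for logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Marcovecchio's theorem on the approximation
of logarithms of rational numbers by algebraic numbers of bounded degree, with the same
hypotheses and the same exponent. The multiple Legendre polynomials and their
Ap\'ery-like recurrence are replaced by a vector of binomial series. One telescoping
identity controls both the growth of this vector and its nonvanishing.
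\end{abstract}

\maketitle

\section{Introduction}
In~\cite{Ma14}, Marcovecchio bounded from below the values of integer polynomials of
degree at most $m$ at the logarithms of certain rational numbers $w$. Behind his
construction are the series
\begin{equation}\label{series}
\sum_{k\geq0}\binom{k+p_1t}{(p_1+q_1)t}\cdots\binom{k+p_nt}{(p_n+q_n)t}w^k
\qquad(t=1,2,\dots),
\end{equation}
of a type going back to Sorokin~\cite{So}. Write $H(P)$ for the largest modulus of the
coefficients of a polynomial $P$, and $H(\beta)$ for the height of the minimal polynomial
over $\Z$ of an algebraic number $\beta$. Let $\mu_m(\xi)$ be the supremum of the $\mu$
for which $0<|\xi-\beta|<H(\beta)^{-\mu}$ holds for infinitely many $\beta$ of degree at
most $m$. The main result of~\cite{Ma14}, Theorem~7.1, gives for instance
\begin{equation}\label{log2}
\mu_2(\log2)\leq12.841618\dots\,.
\end{equation}

That theorem also contains the bound $\mu_1(\log2)\leq3.574553\dots$ of~\cite{Ma09}, for
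which Nesterenko~\cite{Ne} had found a simpler proof by single complex integrals. Related
nonquadraticity measures are due to Polyanskii~\cite{Po}. For $m=1$ these exponents are
superseded by the recent preprint~\cite{LJZ}, which adapts the interpolation determinants
of~\cite{OA} to obtain $\mu_1(\log w)=2$; see also~\cite{Ch}, which treats powers of
logarithms at arguments sufficiently close to $1$. For general $m$ and general parameters,
the only earlier proof of Marcovecchio's theorem known to us is the original one.

Our purpose is to prove the whole theorem (Theorem~\ref{main} below) more simply. The
proof in~\cite{Ma14} develops the symmetry and orthogonality properties of multiple
Legendre polynomials. It then shows, by comparing degrees, that they satisfy a recurrence
of order $n$, and finds the characteristic roots by a separate argument. It concludes with
an extension of a lemma of Hata~\cite{Ha}, which requires an exact rate of growth and the
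transcendence of $\log w$.

None of these steps occurs here. We insert the weights $1,k/t,\dots,(k/t)^{n-1}$ in
(\ref{series}) and treat the $n$ resulting sums as one vector. By telescoping, any
polynomial weight can be reduced, with a small error, modulo a fixed polynomial $\chi$ of
degree $n$. Passing from $t$ to $t+1$ is then, in the limit, multiplication by a fixed
polynomial modulo $\chi$, and the characteristic roots can be read off. The same reduction
shows that the vector attached to a nonzero polynomial is nonzero for \emph{every} $t$, so
upper bounds suffice to finish the proof. The characteristic roots need not be distinct,
as they must be in Corollary~5.1 of~\cite{Ma14}. Finally, the denominators are found by
one count of multiples of prime powers.

Several ideas are borrowed. The series (\ref{series}), the exponent, and the plan of
selecting a characteristic root by means of a rough estimate come from~\cite{Ma14}.
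Differentiating a product of binomial coefficients, and writing the remainder as a
Barnes-type integral, follow Nesterenko~\cite{Ne}. The saving of primes by permuting
parameters is the method of Rhin and Viola~\cite{RV}. Our telescoping step is an instance
of the polynomial reduction used in symbolic summation~\cite{CHKL}, and the degeneration
of contiguity matrices to multiplication matrices is known for Euler integrals~\cite{MT}.
The use of several neighbouring approximations to secure nonvanishing goes back to Hermite
(see~\cite{Mah} for logarithms). Lemma~\ref{perron} is a weak form of the Perron--Pituk
theorem~\cite{Pe,Pi}. We prove everything that we need from these sources.

Section 2 defines the vectors and bounds them roughly. Section 3 gives their recurrence,
and section 4 deduces their growth. Section 5 deals with denominators. The theorem is
stated and proved in section 6, and section 7 recalls how it yields (\ref{log2}).

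\section{Binomial series and linear forms}
The following data are fixed throughout. Let $z=a/b$, where $a<0<b$ are coprime integers,
and put
\[
w=\frac{z}{z-1}\in(0,1),\qquad \gamma=\log\frac1w>0 .
\]
Let $1\leq m<n$, $p_1,\dots,p_n>0$ and $q_1,\dots,q_n\geq0$ be integers with
\begin{equation}\label{mono}
p_1\leq\cdots\leq p_{m+1},\qquad q_1\leq\cdots\leq q_{m+1},
\end{equation}
and put $M=\sum_{j=1}^n(p_j+q_j)$. Implied constants may depend on these data, but never
on the integer $t\geq1$. We use the convention $0^0=1$. Let
\begin{equation}\label{At}
A_t(x)=\prod_{j=1}^n\binom{x+p_jt}{(p_j+q_j)t}
=\frac1{\Pi_t}\prod_{j=1}^n\ \prod_{-q_jt<r\leq p_jt}(x+r),
\end{equation}
where $\Pi_t=\prod_{j}((p_j+q_j)t)!$.

Write $\partial={\rm d}/{\rm d}x$. For $P\in\C[u]$ of degree at most $m$, define linear
forms $S_P$ on $\C[x]$ and $J_{P,t}$ on $\C[y]$ by
\[
S_P(Q)=\sum_{k\geq0}\big(P(\partial)Q\big)(k)\,w^k,\qquad
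J_{P,t}(f)=S_P\big(f(x/t)A_t(x)\big).
\]
Our object of study is the vector
\[
X_t(P)=\big(J_{P,t}(y^l)\big)_{0\leq l<n}\in\C^n,
\]
which depends linearly on $P$. We give $\C^n$ the maximum norm $\|\cdot\|$.

\begin{lemma}\label{nonzero}
If $J_{P,t}$ vanishes on all of $\C[y]$ for some $t\geq1$, then $P=0$.
\end{lemma}
\begin{proof}
Put $c_l=S_P(x^l)$. The equations $S_P(x^lA_t)=0$ $(l\geq0)$ form a linear recurrence with
constant coefficients for the $c_l$. Hence $c_l$ grows at most exponentially, and
$\sum_l c_lu^l/l!$ is an entire function. For $|u|<\gamma$, absolute convergence gives
\[
\sum_{l\geq0}c_l\frac{u^l}{l!}=\sum_{k\geq0}P(u)e^{uk}w^k=\frac{P(u)}{1-we^u}.
\]
So $P$ vanishes at the infinitely many zeros of $1-we^u$.
\end{proof}

Next we give a rough estimate, in terms of
\[
B=\frac{p_1^{p_1}q_1^{q_1}}{(p_1+q_1)^{p_1+q_1}}\cdot
\frac{M^M}{\prod_{j=1}^n(p_j+q_j)^{p_j+q_j}}.
\]

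\begin{lemma}\label{rough}
For $1\leq d\leq m$ we have
$\limsup_{t\to\infty}\|X_t((u-\gamma)^d)\|^{1/t}\leq B$.
\end{lemma}
\begin{proof}
Let $0\leq l<n$ and $F(x)=(x/t)^lA_t(x)e^{-\gamma x}$. The $l$-th coordinate of
$X_t((u-\gamma)^d)$ is $\sum_{k\geq0}F^{(d)}(k)$. The function
$\kappa(x)=\partial^d(\pi\cot\pi x)$ is a polynomial in $\cot\pi x$ divided by
$\sin^2\pi x$, so $\kappa(x)\ll e^{-2\pi|\Im x|}$ at distance at least $1/2$ from $\Z$. The
residue of $F\kappa$ at an integer $k$ is $(-1)^dF^{(d)}(k)$. Integrating around the
rectangle with vertices $-\frac12\pm iR$, $R+\frac12\pm iR$, and letting the integer $R$
tend to infinity, we get
\begin{equation}\label{barnes}
\Big|\sum_{k\geq0}F^{(d)}(k)\Big|\ll\int_{-\infty}^{\infty}
(1+|\xi|)^n\,\big|A_t(-\tfrac12+i\xi)\big|\,e^{-2\pi|\xi|}\,{\rm d}\xi .
\end{equation}

At $x=-\frac12+i\xi$ the linear factors in (\ref{At}) have moduli
$|r-\frac12+i\xi|\leq|r+i\xi|$, where now $r$ runs through the $2n$ lists $1,\dots,p_jt$
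and $1,\dots,q_jt$. Keep the two lists with $j=1$, and translate the others to the right
so that they fill the range $(p_1+q_1)t<r\leq Mt$. This only increases $|r+i\xi|$, and
afterwards no $r$ occurs more than twice. Therefore
\[
\big|A_t(-\tfrac12+i\xi)\big|\leq B_t\prod_{r\geq1}\Big(1+\frac{\xi^2}{r^2}\Big),
\qquad B_t=\frac{(p_1t)!\,(q_1t)!}{((p_1+q_1)t)!}\cdot\frac{(Mt)!}{\Pi_t}.
\]
The infinite product equals $\sinh(\pi\xi)/(\pi\xi)\leq e^{\pi|\xi|}$. So (\ref{barnes})
is $O(B_t)$, and $B_t^{1/t}\to B$ by Stirling's formula.
\end{proof}

\section{A recurrence of the first order}
Let
\[
\chi(y)=\prod_{j=1}^n(y-q_j)-w\prod_{j=1}^n(y+p_j),\qquad
v(y)=\prod_{j=1}^n\frac{(y-q_j)^{q_j}(y+p_j)^{p_j}}{(p_j+q_j)^{p_j+q_j}}.
\]
Since $w\neq1$, the polynomial $\chi$ has degree $n$. Its roots $y_1,\dots,y_n$ are the
solutions of $z\prod_j(y+p_j)=(z-1)\prod_j(y-q_j)$. Put $v_h=v(y_h)$. These numbers are
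nonzero, because $\chi$ vanishes at no $q_j$ and at no $-p_j$.

Denote by $\overline f$ the remainder of $f\in\C[y]$ modulo $\chi$. Let $T$ be the
$n\times n$ matrix whose rows list the coefficients of $\overline{y^lv}$ $(0\leq l<n)$.
Then $T=v(Y)$, where $Y$ is the companion matrix of $\chi$, so the eigenvalues of $T$ are
$v_1,\dots,v_n$.

\begin{theorem}\label{rec}
Let $P\neq0$ have degree at most $m$, and write $X_t=X_t(P)$. Then for every $t\geq1$
\[
X_t\neq0\qquad\text{and}\qquad X_{t+1}=TX_t+O\big(\|X_t\|/t\big).
\]
\end{theorem}
\begin{proof}
Write $J_t=J_{P,t}$. For $l\geq0$ let $G(x)=(x/t)^lA_t(x)\prod_j(x/t-q_j)$. By (\ref{At}),
$G$ is divisible by $x^n$. As $\deg P<n$, telescoping gives
\[
S_P\big(G(x)-wG(x+1)\big)=\big(P(\partial)G\big)(0)=0.
\]
Since $A_t(x+1)\prod_j(x+1-q_jt)=A_t(x)\prod_j(x+1+p_jt)$, this says that
\begin{equation}\label{tele}
J_t\bigg(y^l\prod_{j=1}^n(y-q_j)
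-w\Big(y+\frac1t\Big)^l\prod_{j=1}^n\Big(y+p_j+\frac1t\Big)\bigg)=0.
\end{equation}
The polynomial in (\ref{tele}) differs from $y^l\chi$ by a polynomial of degree less than
$n+l$ whose coefficients are $O_l(1/t)$. We deduce that, for every $f\in\C[y]$ and all
$t\geq1$,
\begin{equation}\label{red}
J_t(f)=J_t(\overline f)+O_f\big(\|X_t\|/t\big).
\end{equation}
This is trivial if $\deg f<n$. Suppose that it holds in degrees less than $n+l$. Then
$J_t(y^e)=O_l(\|X_t\|)$ for $e<n+l$, so (\ref{tele}) gives $J_t(y^l\chi)=O_l(\|X_t\|/t)$.
This is (\ref{red}) for $f=y^l\chi$, and by linearity (\ref{red}) holds in degree $n+l$.

If $X_t=0$, then $J_t$ vanishes identically by (\ref{red}), contrary to
Lemma~\ref{nonzero}. To obtain the recurrence, note that
\[
\frac{A_{t+1}(ty)}{A_t(ty)}=\prod_{j=1}^n
\frac{\prod_{r=1}^{p_j}(y+p_j+r/t)\ \prod_{r=0}^{q_j-1}(y-q_j-r/t)}
{\prod_{r=1}^{p_j+q_j}(p_j+q_j+r/t)}
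\]
is a polynomial of degree $M$ whose coefficients differ from those of $v$ by $O(1/t)$.
Hence, for $0\leq l<n$, (\ref{red}) applied to the monomials of degree less than $M+n$ gives
\[
J_{t+1}(y^l)=J_t\bigg(\Big(\frac{ty}{t+1}\Big)^l\,\frac{A_{t+1}(ty)}{A_t(ty)}\bigg)
=J_t\big(\overline{y^lv}\big)+O\big(\|X_t\|/t\big).\qedhere
\]
\end{proof}

\section{Characteristic roots and rates of growth}
\begin{lemma}\label{perron}
Let $T$ be an invertible complex matrix, and let $X_t$ be nonzero vectors with
$X_{t+1}=TX_t+o(\|X_t\|)$. Then $\rho=\limsup_{t\to\infty}\|X_t\|^{1/t}$ is the modulus of
an eigenvalue of $T$.
\end{lemma}
\begin{proof}
For large $t$ the ratio $\|X_{t+1}\|/\|X_t\|$ lies between two positive constants, so
$0<\rho<\infty$. Suppose that no eigenvalue has modulus $\rho$. Decompose each vector as
$X=X'+X''$, according to the generalized eigenspaces with eigenvalues of modulus less than
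$\rho$ and greater than $\rho$. The spectral radius of an operator is the infimum of its
operator norms. Applying this to $T$ on the first subspace and to $T^{-1}$ on the second,
we find norms on them and $\eta\in(0,\rho/2)$ such that
\[
|TX'|\leq(\rho-2\eta)|X'|,\qquad |TX''|\geq(\rho+2\eta)|X''|.
\]
Put $|X|=\max\{|X'|,|X''|\}$. For all $t$ from some $t_0$ on,
\[
|X'_{t+1}|\leq(\rho-\eta)|X_t|,\qquad
|X''_{t+1}|\geq(\rho+2\eta)|X''_t|-\eta|X_t|.
\]
If $|X_t|=|X_t''|$ for some $t\geq t_0$, then
$|X_{t+1}|=|X''_{t+1}|\geq(\rho+\eta)|X_t|$, and by induction
$\limsup|X_t|^{1/t}\geq\rho+\eta$. Otherwise $|X_t|=|X'_t|$ for all $t\geq t_0$, and
$\limsup|X_t|^{1/t}\leq\rho-\eta$. Both cases are impossible, since $\rho$ does not depend
on the norm.
\end{proof}

Put
\[
V=\max_{1\leq h\leq n}|v_h|,\qquad W=\max\{|v_h|:\ 1\leq h\leq n,\ |v_h|\leq B\}.
\]

\begin{corollary}\label{growth}
The set defining $W$ is not empty, and for $1\leq d\leq m$
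\[
\limsup_{t\to\infty}\|X_t(1)\|^{1/t}\leq V,\qquad
\limsup_{t\to\infty}\|X_t((u-\gamma)^d)\|^{1/t}\leq W.
\]
\end{corollary}
\begin{proof}
By Theorem~\ref{rec} and Lemma~\ref{perron}, each of these upper limits is one of the
$|v_h|$. The second is at most $B$ by Lemma~\ref{rough}.
\end{proof}

\section{Arithmetical properties}
List the $n^2$ sums $p_j+q_l$ as $K_1\geq\cdots\geq K_{n^2}$. As in~\cite{Ma14}, put
$N_j=\max\{K_j,K_1/j\}$ for $1\leq j\leq n$. The largest of the $2n$ parameters is at
least $K_1/2$ and occurs in $n$ of the sums. So in fact
\begin{equation}\label{NK}
K_n\geq K_1/2\qquad\text{and}\qquad N_j=K_j\quad(1\leq j\leq n).
\end{equation}
Let $[\,\cdot\,]$ denote the integer part, and let
\[
\mu(\omega)=\max_{\varphi}\sum_{j=1}^n
\big([(p_j+q_{\varphi(j)})\omega]-[(p_j+q_j)\omega]\big),
\]
where $\varphi$ runs over the permutations of $1,\dots,n$. This is a nonnegative step
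function of period $1$, vanishing on $[0,1/K_1)$. With
$d_N=\operatorname{lcm}(1,\dots,N)$, put
\[
\Delta_t=\prod_{\substack{s>\sqrt{N_1t}\\ s\text{ prime}}}s^{\mu(t/s)},\qquad
D_t=\Delta_t^{-1}d_{N_1t}\cdots d_{N_mt}.
\]
By the Prime Number Theorem, $\log d_N\sim N$, and the sum of $\log s$ over the primes
with $\alpha\leq t/s<\alpha'$ is $(1/\alpha-1/\alpha')t+o(t)$ whenever
$0<\alpha<\alpha'\leq\infty$. As $\mu$ is bounded, it follows that
\[
\delta:=\lim_{t\to\infty}\frac{\log\Delta_t}{t}
=\int_0^\infty\mu(\omega)\frac{{\rm d}\omega}{\omega^2}
=\int_0^1\mu(\omega)\,{\rm d}\psi(\omega),\qquad\psi=\Gamma'/\Gamma,
\]
and that $t^{-1}\log D_t\to N_1+\cdots+N_m-\delta$.

\begin{lemma}\label{values}
For $0\leq d\leq m$ and $k\in\Z$ we have $D_tA_t^{(d)}(k)\in\Z$.
\end{lemma}
\begin{proof}
By (\ref{At}), $A_t^{(d)}(k)$ is a sum of terms $U/\Pi_t$, where $U$ is the product of all
but $d$ of the $Mt$ factors $k+r$. For a prime power $\lambda$ put
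\[
g(\lambda)=\max_\varphi\sum_{j=1}^n\Big[\frac{(p_j+q_{\varphi(j)})t}{\lambda}\Big]
=\sum_{j=1}^n\Big[\frac{(p_j+q_j)t}{\lambda}\Big]+\mu\Big(\frac t\lambda\Big).
\]
For any $\varphi$ we may join the range $0<r\leq p_jt$ to the range
$-q_{\varphi(j)}t<r\leq0$. This arranges the $Mt$ factors in $n$ runs of
$(p_j+q_{\varphi(j)})t$ consecutive integers. So at least $g(\lambda)$ of them are
multiples of $\lambda$.

Let $\nu=\nu(\lambda)$ be the number of $j\leq m$ with $\lambda\leq K_jt$. We claim that
at least $g(\lambda)-\nu$ factors of $U$ are multiples of $\lambda$. If $\nu=m$, this
holds because $d\leq m$. If $\nu<m$, then $\lambda>K_{\nu+1}t\geq K_1t/2$ by (\ref{NK}).
For each $\varphi$, every term $[(p_j+q_{\varphi(j)})t/\lambda]$ is then $0$ or $1$, and
at most $\nu$ of them are $1$. Thus $g(\lambda)\leq\nu$, and the claim is trivial.

Now sum over the powers $\lambda=s,s^2,\dots$ of a prime $s$. By Legendre's formula,
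\[
\ord_sU\geq\ord_s\Pi_t+\sum_{e\geq1}\mu(t/s^e)-\ord_s(d_{N_1t}\cdots d_{N_mt})
\geq\ord_s\Pi_t-\ord_sD_t.\qedhere
\]
\end{proof}

\begin{lemma}\label{integral}
Let $C_t=t^{n-1}\,b^{Mt+n}\,|a|^{-q_1t}(b-a)^{-p_1t}D_t$. If $P\in\Z[u]$ has degree at
most $m$, then $C_tX_t(P)\in\Z^n$.
\end{lemma}
\begin{proof}
Let $0\leq l<n$, $L=Mt+n$ and $Q=D_tP(\partial)(x^lA_t)$. Then $\deg Q<L$, and
$Q(\Z)\subset\Z$ by Lemma~\ref{values} and Leibniz's rule. Moreover $Q(k)=0$ for the
integers $-p_1t\leq k<q_1t$, since by (\ref{mono}) these are zeros of $A_t$ of order at
least $m+1$. The coefficient of $w^k$ in the power series $(1-w)^L\sum_{k\geq0}Q(k)w^k$ is
the integer
\[
e_k=\sum_{r=0}^{\min\{k,L\}}(-1)^r\binom Lr Q(k-r).
\]
It vanishes for $k<q_1t$. For $k\geq L-p_1t$ we have $Q(k-r)=0$ whenever $k<r\leq L$, so
$e_k$ is an $L$-th difference of $Q$ and again vanishes. Since $w=|a|/(b-a)$ and
$1-w=b/(b-a)$, we obtain
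\[
t^lD_tJ_{P,t}(y^l)=\sum_{k\geq0}Q(k)w^k
=b^{-L}\sum_{q_1t\leq k<L-p_1t}e_k\,|a|^k(b-a)^{L-k}.
\]
The last sum is a multiple of $|a|^{q_1t}(b-a)^{p_1t}$.
\end{proof}

\section{The main result}
As $t\to\infty$, the quantity $t^{-1}\log C_t$ tends to
\[
\theta=-q_1\log|z|-p_1\log|1-z|+N_1+\cdots+N_m-\delta+(M-p_1-q_1)\log b.
\]
With $V$ and $W$ as in section 4, put
\[
\sigma=\log V+\theta,\qquad-\tau=\log W+\theta.
\]
These are the numbers $\sigma$ and $\tau$ of~\cite[section 7]{Ma14}.

\begin{theorem}[Marcovecchio]\label{main}
Let $z=a/b<0$ and $m,n,p_j,q_j$ be as in section 2, and suppose that $\sigma,\tau>0$. Let
$\varepsilon>0$. Then every nonzero $P\in\Z[u]$ of degree at most $m$ satisfies
\[
\Big|P\Big(\log\frac z{z-1}\Big)\Big|\gg_\varepsilon H(P)^{-\frac\sigma\tau-\varepsilon},
\]
and every algebraic number $\beta$ of degree at most $m$ satisfies
\[
\Big|\log\frac z{z-1}-\beta\Big|\gg_\varepsilon H(\beta)^{-\frac\sigma\tau-1-\varepsilon}.
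\]
\end{theorem}
\begin{proof}
We have $\log\frac z{z-1}=-\gamma$. Replacing $P(u)$ by $P(-u)$, it is enough to bound
$|P(\gamma)|$. Put $H=H(P)$. By Taylor's formula and linearity,
\[
X_t(P)=P(\gamma)X_t(1)+\sum_{d=1}^m\frac{P^{(d)}(\gamma)}{d!}X_t\big((u-\gamma)^d\big),
\qquad P^{(d)}(\gamma)\ll H.
\]
By Theorem~\ref{rec} and Lemma~\ref{integral}, $C_tX_t(P)$ is a nonzero integer vector.
Let $0<\eta<\tau$. Corollary~\ref{growth} provides a constant $c\geq1$, independent of $P$
and $t$, such that for all $t\geq1$
\[
1\leq C_t\|X_t(P)\|\leq c\,|P(\gamma)|\,e^{(\sigma+\eta)t}+c\,He^{-(\tau-\eta)t}.
\]
Choose the least $t\geq1$ for which the last term is at most $1/2$. Then
$e^{(\tau-\eta)(t-1)}<2cH$, and so
\[
|P(\gamma)|\geq\frac{e^{-(\sigma+\eta)t}}{2c}\gg_\eta H^{-\frac{\sigma+\eta}{\tau-\eta}}.
\]
Taking $\eta$ small proves the first assertion.

For the second we may assume that $|\log w-\beta|\leq1$. The minimal polynomial $P$ of
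$\beta$ then satisfies
$|P(\log w)|=|P(\log w)-P(\beta)|\ll H(\beta)\,|\log w-\beta|$, and the first assertion
applies.
\end{proof}

\section{A numerical example}
Since $\sigma$ and $\tau$ are unchanged, the numerical applications of the theorem are
those of~\cite[section 8]{Ma14}. We recall one of them. Take $z=-1$, $m=2$, $n=4$,
$(p_1,\dots,p_4)=(5,6,7,4)$ and $(q_1,\dots,q_4)=(1,2,3,0)$, so that $N_1=10$ and $N_2=9$.
The values computed there are
\[
\log V=48.947490\dots,\qquad\log W=-9.276132\dots,\qquad\delta=10.792110\dots\,.
\]
Hence $\theta=19-5\log2-\delta=4.742153\dots$, $\sigma=53.689644\dots$ and
$\tau=4.533978\dots$. The bound $\mu_2(\log2)\leq1+\sigma/\tau$ is (\ref{log2}).

\end{document}
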